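\documentclass[10pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{microtype}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
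\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Dwork's Conjecture for Partial Toric Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Wan asked whether partial zeta functions vary continuously, $p$-adically or $\ell$-adically, with the degrees $d_1, \dots, d_n$ of the fields in which the variables lie. For moment zeta functions the $p$-adic limits are the unit root $L$-functions of Dwork's conjecture. In this paper we show that the partial $L$-functions of any Laurent polynomial satisfy Kummer congruences in the relative greatest common divisors of the $d_i$, and that all their $p$-adic limits are $p$-adic meromorphic. They form a single meromorphic family over a compact weight space, and the number of zeros and poles of bounded slope is bounded independently of the $d_i$. No non-degeneracy or divisibility hypothesis is needed.

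We then answer Wan's question for partial zeta functions of general varieties. At any prime, continuity holds for all varieties exactly when the pattern of common divisors of the $d_i$ is laminar.
\end{abstract}

\tableofcontents
\vspace{1em}

\section{Introduction}

Let $p$ be a prime, $q = p^a$, and $\psi: \F_q \to \mathbb{C}_p^\times$ a nontrivial additive character. Let $f = \sum \bar c_u x^u \in \F_q[x_1^{\pm}, \dots, x_n^{\pm}]$, and fix an integer $D \ge 1$ such that $|u| := \sum_i |u_i| \le D$ for every exponent $u$ of $f$. Write $\N := \{1, 2, \dots\}$ and $[n] := \{1, \dots, n\}$. To $\bd = (d_1, \dots, d_n) \in \N^n$, with least common multiple $d$, one attaches the partial toric exponential sums and their $L$-function:
\[
S_k(f, \bd) := \sum_{x_i \in \F_{q^{kd_i}}^*} \psi \circ \Tr_{\F_{q^{kd}}/\F_q}\big(f(x)\big), \qquad
L(\bd, f, T) := \exp\left( \sum_{k=1}^\infty S_k(f, \bd) \frac{T^k}{k} \right).
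\]
This is a rational function \cite{Wan03, Hae1}. After proving rationality for partial zeta functions, Wan named their variation with $\bd$ as a main remaining problem \cite[Section 1]{Wan03}. In \cite[Section 7]{Wan07} he asked whether there is any $p$-adic or $\ell$-adic continuity in $\bd$.

The model for this question is the moment case $\bd = (1, \dots, 1, e, \dots, e)$. Here $f$ is a family of Laurent polynomials parametrized by the variables $t$ with $d_i = 1$, and each fiber has a unique unit root $\lambda_0(t)$, which is a $1$-unit \cite{AS}. Let $e$ tend to infinity while converging to $\kappa \in \Z_p$. Then $L(\bd, f, T)^{\pm 1}$ converges to the unit root $L$-function
\begin{equation}\label{E: unit}
L_{\mathrm{unit}}(\kappa, T) = \prod_{t} \big(1 - \lambda_0(t)^\kappa \, T^{\deg t}\big)^{-1}.
\end{equation}
Dwork's conjecture \cite{Dwork73}, proved by Wan \cite{Wan99, Wan00a, Wan00b}, asserts that such functions are $p$-adic meromorphic. In this paper we prove the existence and the meromorphy of the limits for arbitrary $\bd$.

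The $d_i$ themselves are not the right coordinates. Even for constant $f$ the sums involve $d$, which is not a $p$-adically continuous function of the $d_i$. Let $\cP$ be the set of nonempty subsets of $[n]$. For $I \in \cP$ define the \emph{relative greatest common divisor}
\[
e_I(\bd) := \prod_{\substack{\ell \text{ prime},\ \nu \ge 1 \\ \{ i \,:\, \ell^\nu \mid d_i \} = I}} \ell ,
\]
and set $\be(\bd) := (e_I(\bd))_{I} \in \N^{\cP}$. Then $d_i = \prod_{I \ni i} e_I(\bd)$. For example, when $n = 2$ these numbers are $g = \gcd(d_1, d_2)$, $d_1/g$ and $d_2/g$.

Define the \emph{weight space} $\cW := (\N \sqcup \Z_p)^{\cP}$. Coordinates in the copy of $\Z_p$ are called \emph{infinite}, and are regarded as larger than every integer. For $m \ge 1$, write $\kappa \sim_m \kappa'$ if, for every $I \in \cP$,
\[
\text{either} \quad \kappa_I = \kappa_I', \qquad \text{or} \quad \kappa_I, \kappa_I' \ge 2Dm \ \text{ and } \ \kappa_I \equiv \kappa_I' \bmod p^m.
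\]
The classes of these equivalence relations are a basis of a topology on $\cW$, for which $\cW$ is compact and metrizable and $\N^{\cP}$ is dense. A sequence in $\N^\cP$ converges when each coordinate either is eventually constant, or tends to infinity and converges in $\Z_p$.

\begin{theorem}\label{T: main}
If $\be(\bd) \sim_m \be(\bd')$, then
\[
L(\bd, f, T) \equiv L(\bd', f, T) \pmod{p^m}.
\]
Hence $L(\bd, f, T)$ converges whenever $\be(\bd)$ converges in $\cW$. Every coefficientwise $p$-adic limit of partial $L$-functions of $f$ is a $p$-adic meromorphic function on all of $\mathbb{C}_p$.
\end{theorem}

A typical new case is $\bd = (bc, ce, eb)$, with $b, c, e$ pairwise coprime and all tending to infinity. None of the three fields contains another, so there is no fixed base over which the limit is presented as a unit root $L$-function. Theorem \ref{T: main} follows from a more precise result.

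\begin{theorem}\label{T: family}
There are $p$-adic entire functions $\cL^+(\kappa, T), \cL^-(\kappa, T) \in 1 + T\Z_q[\zeta_p][[T]]$, defined for all $\kappa \in \cW$, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L(\bd, f, T) = \cL^+(\be(\bd), T) / \cL^-(\be(\bd), T)$ for every $\bd \in \N^n$.
\item If $\kappa \sim_m \kappa'$, then $\cL^\pm(\kappa, T) \equiv \cL^\pm(\kappa', T) \pmod{p^m}$.
\item For $s \ge 0$, the number of reciprocal zeros $\lambda$ of $\cL^\pm(\kappa, T)$ with $\ord_q \lambda \le s$ is at most
\[
N(s) := (2 + Ds)^{c_n (1 + Ds)},
\]
where $c_n$ depends only on $n$.
\item Let $\cV \subseteq \cP$ index the infinite coordinates of $\kappa$. For $z \in \Z_p^{\cV}$, the function $\cL^\pm(\kappa + p^{n+1} z, T)$ is given by a power series in $z$ and $T$ that converges for $|z_I|_p \le 1$ and all $T \in \mathbb{C}_p$.
\end{enumerate}
\end{theorem}

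This gives a statement of Gouv\^ea--Mazur type. The \emph{slope} of a reciprocal zero or pole $\lambda$ is $\ord_q \lambda$.

\begin{corollary}\label{C: GM}
For every $\bd$, the function $L(\bd, f, T)$ has at most $2N(s)$ reciprocal zeros and poles of slope at most $s$. If $m > asN(s)$ and $\be(\bd) \sim_m \be(\bd')$, then in each slope $s' \le s$ the number of zeros minus the number of poles is the same for $L(\bd, f, T)$ and $L(\bd', f, T)$.
\end{corollary}

Our starting point is Haessig's twisted trace formula \cite{Hae1}. It expresses $S_k(f, \bd)$ as the trace of Dwork's Frobenius, composed with a cyclic shift $\sigma$, on a space of series in $d_1 + \dots + d_n$ variables. Two things stand in the way of a limit: the twisted Fredholm determinant need not be entire, and the number of variables is unbounded. We deal with both by replacing the cyclic group generated by $\sigma$ with a generalized wreath product of the symmetric groups $\mathfrak{S}_{e_I}$. A character identity for this group turns the twisted determinant into an alternating product of ordinary Fredholm determinants. The spaces that occur have bases indexed by orbits of monomials. These orbits stabilize as the $e_I$ grow, and the matrix entries of Frobenius are Mahler series in the $e_I$.

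Last, we turn to partial zeta functions. Let $X$ be a closed subscheme of a product $\A^{r_1} \times \dots \times \A^{r_n}$ over $\F_q$, with the $r_i$ arbitrary. Let $N_k(X, \bd)$ be the number of points $(x_1, \dots, x_n) \in X(\overline{\F}_q)$ with $x_i \in \A^{r_i}(\F_{q^{kd_i}})$, and set $Z(\bd, X, T) := \exp \sum_k N_k(X, \bd) T^k/k$. For $\cT \subseteq \cP$, we say that $\bd$ has \emph{type} $\cT$ if $e_I(\bd) = 1$ for all $I \notin \cT$. The family $\cT$ is \emph{laminar} if any two of its members are nested or disjoint. We call a sequence of tuples $\bd$ \emph{profinitely convergent} if each $e_I(\bd)$ either is eventually constant, or tends to infinity and converges in $\widehat{\Z}$.

\begin{theorem}\label{T: zeta}
Let $\ell$ be any prime, possibly equal to $p$, and let $\cT \subseteq \cP$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cT$ is laminar.
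\item For every $X/\F_q$, the coefficients of $Z(\bd, X, T)$ converge $\ell$-adically along every profinitely convergent sequence of tuples of type $\cT$.
\end{enumerate}
\end{theorem}

Thus Wan's question has a positive answer when $n = 2$ and when $d_1 \mid d_2 \mid \dots \mid d_n$. It has a negative answer, at every prime, for $\bd = (b, c, bc)$. In particular, Theorem \ref{T: main} does not extend to partial zeta functions of arbitrary varieties. We make no claim about the meromorphy of the limits in Theorem \ref{T: zeta}.

Partial zeta functions were introduced in \cite{Wan01}, where the unfolding construction is credited to Faltings. For fixed $\bd$ they and the partial $L$-functions were studied $\ell$-adically in \cite{Wan03, FW} and $p$-adically in \cite{BDHL, Hae1, Hae2}. The last paper gives Newton-over-Hodge bounds, which depend on $\bd$. In the moment case, continuity is recorded in \cite{Wan07}, and Theorem \ref{T: family} reproves, for the functions \eqref{E: unit}, results of Wan \cite{Wan99, Wan00b} and Grosse-Kl\"onne \cite{GK}; see also \cite{Hae0}. From Wan we take the plan of combining a Newton identity with a uniform bound on Newton polygons. Generalized wreath products are studied in \cite{BPRS}. The idea of interpolating orbit counts by binomial coefficients is that of Deligne's category $\operatorname{Rep}(\mathfrak{S}_t)$ \cite{Del} and its generalizations by Harman and Snowden \cite{HS}, although we use no results from that theory.

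\section{The unfolded polynomial and its symmetries}\label{S: group}

Call $U \subseteq \cP$ an \emph{upper set} if $J \supseteq I \in U$ implies $J \in U$. We write $\ge I$ and $> I$ for the upper sets $\{J : J \supseteq I\}$ and $\{J : J \supsetneq I\}$. For $\be \in \N^\cP$ set
\[
\Omega_U := \prod_{I \in U} [e_I], \qquad e_U := |\Omega_U|, \qquad \Omega := \Omega_{\cP}, \qquad \Omega_i := \Omega_{\ge \{i\}}.
\]
We add the argument $\be$ to these and later symbols when needed. Unless we say so, $\be$ is not assumed to be of the form $\be(\bd)$.

\begin{lemma}\label{L: gcd}
Let $\be = \be(\bd)$. Then $|\Omega_i| = d_i$, and $e_I$ is prime to $e_J$ unless $I$ and $J$ are nested. For every upper set $U$ we have $e_U = \lcm\{ e_{\ge I} : I \in U\}$. In particular, $|\Omega| = d$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$. The sets $I_\nu := \{i : \ell^\nu \mid d_i\}$ decrease with $\nu$, and $\ord_\ell e_U$ is the number of $\nu \ge 1$ with $I_\nu \in U$. This gives the first two claims. Clearly $e_{\ge I} \mid e_U$ for $I \in U$. If $\nu$ is the last index with $I_\nu \in U$, then $\ord_\ell e_U = \nu = \ord_\ell e_{\ge I_\nu}$, which gives the third. The last follows since $e_{\ge I} \mid d_i$ for $i \in I$.
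\end{proof}

Introduce variables $y_{i, \xi}$ for $i \in [n]$ and $\xi \in \Omega_i$. Let $M$ be the lattice of exponents of Laurent monomials in these variables, and let $|u|$ be the sum of the absolute values of the coordinates of $u \in M$. For $\omega \in \Omega$, let $y_\omega$ be the $n$-tuple whose $i$-th entry is $y_{i, \xi}$, where $\xi$ is the projection of $\omega$ to $\Omega_i$. The \emph{unfolded polynomial} is
\[
G(y) := \sum_{\omega \in \Omega} f(y_\omega).
\]

Let $\Gamma$ be the set of families $g = (g_I)_{I \in \cP}$ of maps $g_I: \Omega_{>I} \to \mathfrak{S}_{e_I}$. For each upper set $U$, such a family acts on $\Omega_U$ by
\[
(g\omega)_I := g_I(\omega_{>I})(\omega_I).
\]
By descending induction on $I$, this is a permutation of $\Omega_U$. The actions are compatible with the projections, the action on $\Omega$ is faithful, and composition is given by
\begin{equation}\label{E: law}
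(gh)_I(\eta) = g_I(h\eta) \, h_I(\eta) \qquad (\eta \in \Omega_{>I}).
\end{equation}
Thus $\Gamma$ is a group, the generalized wreath product of the $\mathfrak{S}_{e_I}$. It permutes the variables, hence acts on $M$, and it fixes $G$. The families of constant maps form a subgroup $\prod_I \mathfrak{S}_{e_I}$.

For $\bj \in \N^\cP$ with $\bj \le \be$ coordinatewise, let $\Gamma_\bj$ be the subgroup of those $g$ for which every $g_I(\eta)$ preserves $[j_I]$. Define
\[
\eps_\bj(g) := \prod_{I \in \cP} \prod_{\eta \in \Omega_{>I}} \sgn\big( g_I(\eta)|_{[j_I]} \big), \qquad \mu_\bj := \prod_{I \in \cP} (-1)^{j_I - 1} j_I.
\]
By \eqref{E: law}, $\eps_\bj$ is a character of $\Gamma_\bj$. It is trivial only for $\bj = (1, \dots, 1)$.

\begin{proposition}\label{P: character}
Let $\be = \be(\bd)$, and let $\mathcal{C} \subseteq \Gamma$ be the set of elements that act on $\Omega$ as a single cycle. Then $|\mathcal{C}| = |\Gamma|/d$, and
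\[
\sum_{\bj \le \be} \mu_\bj \, \big(\Ind_{\Gamma_\bj}^{\Gamma} \eps_\bj\big)(g) =
\begin{cases} d & \text{if } g \in \mathcal{C}, \\ 0 & \text{otherwise.} \end{cases}
\]
\end{proposition}

\begin{proof}
For $\eta \in \Omega_{>I}$, let $E_\eta$ be the $\Q$-vector space with basis the fiber of $\Omega_{\ge I} \to \Omega_{>I}$ above $\eta$. The group $\Gamma$ acts on
\[
V_{I, j} := \bigotimes_{\eta \in \Omega_{>I}} \wedge^j E_\eta,
\]
permuting the tensor factors without signs. The representation $\bigotimes_I V_{I, j_I}$ is a direct sum of lines, one for each way of choosing a $j_I$-element subset in every fiber, for every $I$. These lines are permuted transitively. Indeed, given such a choice, we may pick $g_I(\eta)$ by descending induction on $I$ so that it carries $[j_I]$ to the subset chosen above $g\eta$. The line given by the subsets $[j_I]$ has stabilizer $\Gamma_\bj$, which acts on it by $\eps_\bj$. Hence $\bigotimes_I V_{I, j_I} = \Ind_{\Gamma_\bj}^\Gamma \eps_\bj$, and the sum in the statement equals $\prod_I \chi_I(g)$, where
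\[
\chi_I(g) := \sum_{j=1}^{e_I} (-1)^{j-1} j \, \Tr(g \mid V_{I, j}).
\]

Suppose that $g$ is a single cycle on $\Omega_{>I}$, and let $\pi$ be the permutation of one fiber induced by $g^{e_{>I}}$. Since $g$ permutes the tensor factors cyclically, $\Tr(g \mid V_{I,j}) = \Tr(\wedge^j \pi)$. Therefore
\[
\chi_I(g) = - \frac{d}{dt} \det(1 - t\pi) \Big|_{t=1}.
\]
The determinant has one factor $1 - t^l$ for each cycle of $\pi$, where $l$ is the length of the cycle. So $\chi_I(g) = e_I$ if $g$ is a single cycle on $\Omega_{\ge I}$, and $\chi_I(g) = 0$ if it is not.

If $g \in \mathcal{C}$, then $g$ is a single cycle on every $\Omega_U$, and $\prod_I \chi_I(g) = \prod_I e_I = d$. For the other case, note that if $g$ is a single cycle on $\Omega_{\ge J}$ for all $J$ in an upper set $U$, then it is a single cycle on $\Omega_U$. This is because the length of each orbit in $\Omega_U$ is divisible by all these $e_{\ge J}$, hence by $e_U$ (Lemma \ref{L: gcd}). Thus for $g \notin \mathcal{C}$ there is a maximal $I$ such that $g$ is not a single cycle on $\Omega_{\ge I}$. Then $g$ is a single cycle on $\Omega_{>I}$, and so $\chi_I(g) = 0$.

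Finally, by Frobenius reciprocity the average of the sum over $\Gamma$ is $\mu_{(1, \dots, 1)} = 1$. Hence $d \, |\mathcal{C}| = |\Gamma|$.
\end{proof}

\section{The $p$-adic Banach space and Dwork's Frobenius}\label{S: Banach}

Let $\Z_q$ be the ring of Witt vectors of $\F_q$, with fraction field $\Q_q$. Let $E(t) \in \Z_p[[t]]$ be the Artin--Hasse series, and let $\gamma$ be a zero of $\sum_{i \ge 0} t^{p^i}/p^i$ with $\ord_p \gamma = 1/(p-1)$. Set $\theta(t) := E(\gamma t)$ and $\ord_\gamma := (p-1)\ord_p$. Then $\zeta_p := \theta(1)$ is a primitive $p$-th root of unity. If $\hat z$ is the Teichm\"uller lift of $z \in \F_{p^l}$, then
\begin{equation}\label{E: splitting}
\theta(\hat z)\theta(\hat z^p) \cdots \theta(\hat z^{p^{l-1}}) = \zeta_p^{\Tr_{\F_{p^l}/\F_p}(z)}.
\end{equation}
After scaling $f$, we may assume $\psi(z) = \zeta_p^{\Tr_{\F_q/\F_p}(z)}$. Put $\cO := \Z_q[\gamma] = \Z_q[\zeta_p]$ and $K := \Q_q(\gamma^{1/D})$. Extend the Frobenius automorphism $\tau$ of $\Q_q$ to $K$ by letting it fix $\gamma^{1/D}$.

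With $c_u$ the Teichm\"uller lift of $\bar c_u$, define
\[
\Theta(x) := \prod_u \theta(c_u x^u), \qquad \Theta_a(x) := \prod_{i=0}^{a-1} \Theta^{\tau^i}(x^{p^i}) = 1 + \sum_{\rho \in \Z^n} \vartheta_\rho x^\rho.
\]
The coefficient of $t^i$ in $\theta$ lies in $\gamma^i \Z_p$. Hence $\vartheta_\rho \in \cO$, and
\begin{equation}\label{E: theta}
\ord_\gamma \vartheta_\rho \ge \max\{ 1, \, |\rho| / D' \}, \qquad \text{where } D' := Dq/p.
\end{equation}
Set
\[
F(y) := \prod_{\omega \in \Omega} \Theta(y_\omega), \qquad F_a(y) := \prod_{\omega \in \Omega} \Theta_a(y_\omega).
\]
For the same reason, the coefficient of $y^w$ in $F$ has $\ord_\gamma \ge |w|/D$.

Let $B$ be the Banach space over $K$ with orthonormal basis $\{\gamma^{|u|/D} y^u\}_{u \in M}$. We use the weight $|u|/D$, rather than the polyhedral weight of $G$, because it visibly does not depend on $\be$. Let $\psi_p$ send $y^u$ to $y^{u/p}$ if $u \in pM$, and to $0$ otherwise. Define
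\[
\alpha := \tau^{-1} \circ \psi_p \circ F, \qquad \alpha_a := \alpha^a = \psi_p^a \circ F_a.
\]
The entry of $\alpha$ in row $v$ and column $u$ has $\ord_\gamma \ge (|pv - u| + |u| - |v|)/D \ge (p-1)|v|/D$. Consequently,
\begin{equation}\label{E: row}
\text{every entry of $\alpha$ or $\alpha_a$ in row $v$ has } \ord_p \ge |v|/D.
\end{equation}
In particular, $\alpha_a$ is a completely continuous $K$-linear operator on $B$, and the Fredholm theory of \cite{Serre} applies to it. The group $\Gamma$ permutes the orthonormal basis and fixes $F$, so it commutes with $\alpha$.

The next result is \cite[Theorem 4.4]{Hae1}. Since our Banach space is different, we include the proof.

\begin{theorem}[Twisted trace formula]\label{T: trace}
Let $\be = \be(\bd)$. For every $\sigma \in \mathcal{C}$ and $k \ge 1$,
\[
S_k(f, \bd) = \prod_{i=1}^n (q^{kd_i} - 1) \cdot \Tr(\sigma \circ \alpha_a^k \mid B).
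\]
\end{theorem}

\begin{proof}
Choose a base point in $\Omega$. Its orbit under $\sigma$ identifies $\Omega$ with $\Z/d\Z$ and $\Omega_i$ with $\Z/d_i\Z$, in such a way that $\sigma$ is addition of $1$ and the projections are the reduction maps. Then $M = \bigoplus_i \Z[t]/(t^{d_i} - 1)$, with $\sigma$ acting as multiplication by $t$.

Put $Q := q^k$ and write $F_a(y) F_a(y^q) \cdots F_a(y^{q^{k-1}}) = \sum_w C_w y^w$. We have $\alpha_a^k(\sigma y^u) = \sum_v C_{Qv - \sigma u} \, y^v$. Since $Q - \sigma$ is injective on $M$,
\[
\Tr(\sigma \circ \alpha_a^k \mid B) = \sum_{w \in (Q - \sigma)M} C_w.
\]
Given $x \in \prod_i \F_{Q^{d_i}}^*$ with Teichm\"uller lift $\hat x$, substitute $y_{i, l} = \hat x_i^{Q^l}$. By \eqref{E: splitting},
\[
\psi \circ \Tr_{\F_{q^{kd}}/\F_q}\big(f(x)\big) = \prod_{l=0}^{kd-1} \Theta_a(\hat x^{q^l}) = \sum_w C_w \prod_{i} \hat x_i^{\,w_i(Q)}.
\]
The sum over $x$ of the last product is $\prod_i (Q^{d_i} - 1)$ if $Q^{d_i} - 1$ divides $w_i(Q)$ for all $i$, and is zero otherwise. This condition says exactly that $w \in (Q - \sigma)M$.
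\end{proof}

\section{Removing the twist}

For $\bj \le \be$, define the closed $\alpha$-stable subspace
\[
B_\bj := \{ \xi \in B : g\xi = \eps_\bj(g)\xi \text{ for all } g \in \Gamma_\bj \},
\]
and set $B_\bj := 0$ for the other $\bj \in \N^\cP$. Let
\[
C_\bj(\be, T) := \det(1 - T\alpha_a \mid B_\bj).
\]
This is an ordinary Fredholm determinant, so it is entire. For $J \subseteq [n]$ put $d_J := \sum_{i \in J} |\Omega_i|$.

\begin{theorem}\label{T: untwist}
For $\be = \be(\bd)$,
\[
L(\bd, f, T) = \prod_{J \subseteq [n]} \ \prod_{\bj \in \N^\cP} C_\bj(\be, q^{d_J} T)^{(-1)^{n - |J| + 1} \mu_\bj}.
\]
\end{theorem}

\begin{proof}
Fix $k \ge 1$. The function $\phi(g) := \Tr(g \circ \alpha_a^k \mid B)$ is a class function on $\Gamma$. The operator $|\Gamma_\bj|^{-1} \sum_{g \in \Gamma_\bj} \eps_\bj(g) g$ is a bounded projector onto $B_\bj$ that commutes with $\alpha_a$. Hence
\[
\Tr(\alpha_a^k \mid B_\bj) = \frac{1}{|\Gamma_\bj|} \sum_{g \in \Gamma_\bj} \eps_\bj(g) \phi(g) = \frac{1}{|\Gamma|} \sum_{g \in \Gamma} \big(\Ind_{\Gamma_\bj}^\Gamma \eps_\bj\big)(g) \, \phi(g).
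\]
By Proposition \ref{P: character}, $\sum_\bj \mu_\bj \Tr(\alpha_a^k \mid B_\bj)$ is the average of $\phi$ over $\mathcal{C}$. Theorem \ref{T: trace} now gives
\[
S_k(f, \bd) = \sum_{J \subseteq [n]} (-1)^{n - |J|} q^{kd_J} \sum_\bj \mu_\bj \Tr(\alpha_a^k \mid B_\bj).
\]
Multiply by $T^k/k$, sum over $k$, and exponentiate.
\end{proof}

For $n = 1$, the identity used here is Newton's formula for a power sum in terms of symmetric and exterior powers, as in \cite{Wan99}. Note that Theorem \ref{T: untwist} proves the meromorphy of $L(\bd, f, T)$ without the Galois argument of \cite{Wan03, Hae1}.

\begin{definition}\label{D: L}
For any $\be \in \N^\cP$, let $\cL^\pm(\be, T)$ be the product of the series $C_\bj(\be, q^{d_J}T)^{|\mu_\bj|}$ over the pairs $(J, \bj)$ for which $(-1)^{n - |J| + 1}\mu_\bj$ has sign $\pm$.
\end{definition}

We will need a basis of $B_\bj$. Let $\bj \le \be$, and call $u \in M$ \emph{orientable} if $\eps_\bj$ is trivial on the stabilizer of $u$ in $\Gamma_\bj$. For such $u$, define $s_u: M \to \{0, \pm 1\}$ by $s_u(gu) := \eps_\bj(g)$ for $g \in \Gamma_\bj$, and $s_u := 0$ outside the orbit of $u$. Put
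\[
b_u := \sum_{u' \in M} s_u(u') \, y^{u'}.
\]
As $u$ runs over representatives of the orientable $\Gamma_\bj$-orbits, the elements $\gamma^{|u|/D} b_u$ form an orthonormal basis of $B_\bj$. In this basis, an entry of $\alpha$ or $\alpha_a$ in row $v$ is a signed sum of entries in row $v$ of the same operator on $B$. So \eqref{E: row} holds on $B_\bj$ as well.

Write $\alpha_a(b_u) = \sum_v A_{v,u} b_v$ and $F_a = \sum_w F_{a,w} y^w$. Then
\begin{equation}\label{E: A}
A_{v,u} = \sum_{w \in M} F_{a,w} \, s_u(qv - w) \in \cO.
\end{equation}
The coefficients of $C_\bj$ are signed sums of principal minors, and these minors are unchanged when the basis is rescaled. They may therefore be computed from $(A_{v,u})$. In particular, $C_\bj \in 1 + T\cO[[T]]$.

\section{A uniform estimate}

For $I \in \cP$, the \emph{$I$-labels} of $u \in M$ are the numbers $\xi_I$, where $y_{i, \xi}$ runs over the variables with $i \in I$ that occur in $y^u$. There are at most $|u|$ of them.

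\begin{lemma}\label{L: labels}
Let $\bj \le \be$, let $r \ge 0$ be an integer, and let $u$ be orientable with $|u| \le r$. Then $j_I \le r + 1$ for all $I$, and the $\Gamma_\bj$-orbit of $u$ contains an element all of whose labels are at most $2r + 1$.
\end{lemma}

\begin{proof}
Suppose $j_I \ge r + 2$. Then two elements of $[j_I]$ are not $I$-labels of $u$. Let $g_I(\eta)$ be their transposition for a single $\eta$, and let all other components of $g$ be trivial. Then $gu = u$ and $\eps_\bj(g) = -1$, a contradiction.

For the second claim, $\Gamma_\bj$ contains the constant families that permute each set $[e_I] \setminus [j_I]$. Using these, we can move the $I$-labels into $[j_I + r]$ for every $I$.
\end{proof}

Define
\[
h(r) := 2^n (r+1)^{2^{n+1}} \Big( 2n(2r+1)^{2^{n-1}} + 1 \Big)^r.
\]

\begin{proposition}\label{P: uniform}
For every $\be \in \N^\cP$ and all integers $r, i \ge 0$, the coefficient of $T^i$ in $\cL^\pm(\be, T)$ has
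\[
\ord_q \ge \frac{r+1}{D} \big(i - h(r)\big).
\]
\end{proposition}

\begin{proof}
Let $w_1 \le w_2 \le \cdots$ be the weights $|v|/D$ of the basis vectors of $B_\bj$. By \eqref{E: row}, each $i \times i$ minor of $\alpha$ on $B_\bj$ has $\ord_p \ge w_1 + \dots + w_i$. The matrix of $\alpha_a$ is a product of $a$ Galois conjugates of the matrix of $\alpha$. By the Cauchy--Binet formula, the coefficient of $T^i$ in $C_\bj$ has $\ord_q \ge w_1 + \dots + w_i$.

It follows that $\ord_q$ of the coefficient of $T^i$ in $\cL^\pm$ is at least the sum of the $i$ smallest weights, where the weights of $B_\bj$ are now listed $2^n |\mu_\bj|$ times, for all $\bj$. So it suffices to show that at most $h(r)$ members of this list have $|v| \le r$.

By Lemma \ref{L: labels}, only the $\bj \in [r+1]^\cP$ contribute, and for these $\sum |\mu_\bj| \le (r+1)^{2^{n+1}}$. There are at most $n(2r+1)^{2^{n-1}}$ variables whose labels are all at most $2r+1$. A monomial $y^v$ with $|v| \le r$ is a product of $r$ factors, each equal to $1$, a variable, or the inverse of a variable. The second claim of Lemma \ref{L: labels} now gives the bound $h(r)$.
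\end{proof}

\section{Interpolation of Frobenius}\label{S: interpolation}

In this section we let some of the $e_I$ vary. Fix $\cV \subseteq \cP$, and fix the values $e_I$ for $I \notin \cV$. Let $r \ge 0$ and $R := 2r + 1$. Let $\cE_r$ be the set of $\be \in \N^\cP$ that have the fixed values outside $\cV$ and satisfy $e_I \ge R$ for $I \in \cV$. Let $\be^0$ be its smallest element. For $\be \le \be'$ we regard $\Omega_U(\be)$ as a subset of $\Omega_U(\be')$, and $M(\be)$ as a sublattice of $M(\be')$.

Fix $\bj \le \be^0$. For any other $\bj$, Lemma \ref{L: labels} shows that $B_\bj(\be)$ has no basis vector with $|u| \le r$ when $\be \in \cE_r$.

\begin{lemma}\label{L: stable}
Let $\be \le \be'$ lie in $\cE_r$, and let $u \in M(\be)$ satisfy $|u| \le r$. Then $u$ is orientable for $\be$ if and only if it is orientable for $\be'$. In that case, the function $s_u$ for $\be$ is the restriction of the function $s_u$ for $\be'$.
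\end{lemma}

\begin{proof}
Suppose first that some $I$ with $j_I \ge 2$ is properly contained in some $J \in \cV$. Since $e_J > r$, there is $\eta \in \Omega_{>I}(\be)$ such that $\eta_J$ is not a $J$-label of $u$. Let $g_I(\eta) = (1\;2)$, and let all other components of $g$ be trivial. A variable $y_{i, \xi}$ moved by $g$ has $i \in I \subset J$ and $\xi_J = \eta_J$, so it does not occur in $y^u$. Thus $gu = u$ and $\eps_\bj(g) = -1$. So $u$ is orientable for neither $\be$ nor $\be'$.

We may therefore assume that $\Omega_{>I}(\be) = \Omega_{>I}(\be')$ whenever $j_I \ge 2$. It suffices to prove, for each $u' \in M(\be)$, that
\[
\{ \eps_\bj(g) : g \in \Gamma_\bj(\be), \ gu = u' \} = \{ \eps_\bj(g') : g' \in \Gamma_\bj(\be'), \ g'u = u' \}.
\]
Given $g$, extend each $g_I(\eta)$ by the identity, and use the identity permutation for the new $\eta$. This proves the inclusion $\subseteq$.

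Conversely, let $g'u = u'$. For each $I$ and each $\eta \in \Omega_{>I}(\be)$, choose $g_I(\eta) \in \mathfrak{S}_{e_I}$ that agrees with $g'_I(\eta)$ at every element of $[e_I]$ which $g_I'(\eta)$ maps into $[e_I]$. The two permutations then agree on $[j_I]$, so $g \in \Gamma_\bj(\be)$. Only the $I$ with $j_I \ge 2$ contribute to $\eps_\bj$, so our assumption gives $\eps_\bj(g) = \eps_\bj(g')$. Finally, $g'$ carries the variables in $y^u$ to variables in $y^{u'}$, and all of these are variables for $\be$. Hence $g$ agrees with $g'$ on the variables in $y^u$, and $gu = u'$.
\end{proof}

Let $\cR_r \subset M(\be^0)$ be a set of representatives of the orientable orbits with $|u| \le r$. By Lemmas \ref{L: labels} and \ref{L: stable}, the same finite set $\cR_r$ represents these orbits for every $\be \in \cE_r$. Thus the entries $A_{v,u}(\be)$ with $u, v \in \cR_r$ are defined on all of $\cE_r$.

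\begin{theorem}\label{T: Mahler}
Let $u, v \in \cR_r$. There are $\beta_\bt \in \cO$, indexed by $\bt \in \Z_{\ge 0}^{\cV}$, such that
\[
A_{v,u}(\be) = \sum_{\bt} \beta_\bt \prod_{I \in \cV} \binom{e_I - R}{t_I} \qquad \text{for all } \be \in \cE_r.
\]
They satisfy $\ord_\gamma \beta_\bt \ge t_I$ for every $I \in \cV$, and $\ord_\gamma \beta_\bt \ge (q|v| - |u|)/D'$.
\end{theorem}

\begin{proof}
Expand the product $F_a = \prod_{\omega} \big(1 + \sum_\rho \vartheta_\rho y_\omega^\rho\big)$. Its terms are indexed by pairs $(S, \rho)$, where $S \subseteq \Omega(\be)$ and $\rho: S \to \Z^n$. Write
\[
\prod_{\omega \in S} \vartheta_{\rho(\omega)} \, y_\omega^{\rho(\omega)} = \vartheta(S, \rho) \, y^{w(S, \rho)}.
\]
By \eqref{E: theta}, $\ord_\gamma \vartheta(S, \rho) \ge \max\{ |S|, \, |w(S, \rho)|/D' \}$. By \eqref{E: A},
\begin{equation}\label{E: config}
A_{v,u}(\be) = \sum_{(S, \rho)} \vartheta(S, \rho) \, s_u\big( qv - w(S, \rho) \big).
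\end{equation}
For $I \in \cV$, let $\Lambda_I(S) := \{ \omega_I : \omega \in S \} \setminus [R]$. We group the terms of \eqref{E: config} according to the sets $\Lambda_I(S)$.

Let $H$ be the group of constant families that permute $[e_I] \setminus [R]$ for $I \in \cV$ and are otherwise trivial. It fixes $v$, because $v \in M(\be^0)$. It lies in the kernel of $\eps_\bj$, because $\bj \le \be^0$. Hence the summand in \eqref{E: config} is $H$-invariant. It follows that the sum of the terms with prescribed sets $\Lambda_I(S)$ depends only on their sizes $t_I$. Call this sum $\beta_\bt$. There are $\prod_I \binom{e_I - R}{t_I}$ choices of sets of these sizes.

To compute $\beta_\bt$, take $\Lambda_I(S) = \{R+1, \dots, R + t_I\}$. Then $S \subseteq \Omega(\be^0 + \bt)$ and $qv - w(S, \rho) \in M(\be^0 + \bt)$. By Lemma \ref{L: stable}, applied to $\be^0 + \bt \le \be$, the sum $\beta_\bt$ is independent of $\be$. Each of its nonzero terms has $|S| \ge t_I$ and $|w(S, \rho)| \ge q|v| - |u|$, which gives the estimates.
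\end{proof}

\begin{corollary}\label{C: congruence}
If $\be, \be' \in \N^\cP$ and $\be \sim_m \be'$, then $\cL^\pm(\be, T) \equiv \cL^\pm(\be', T) \pmod{p^m}$.
\end{corollary}

\begin{proof}
Take $\cV := \{ I : e_I \ne e_I' \}$ and $r := Dm - 1$, so that $\be, \be' \in \cE_r$. By \eqref{E: row}, a principal minor that involves a row with $|v| > r$ is divisible by $p^m$. If $\bj \not\le \be^0$, then $C_\bj(\be, T)$ and $C_\bj(\be', T)$ are therefore both congruent to $1$. If $\bj \le \be^0$, then
\begin{equation}\label{E: truncate}
C_\bj(\be, T) \equiv \det\Big( 1 - T \big(A_{v,u}(\be)\big)_{u, v \in \cR_r} \Big) \pmod{p^m},
\end{equation}
and likewise for $\be'$.

For integers $x, z$ and $t \ge 0$, we have
\[
\binom{x + p^m z}{t} - \binom{x}{t} = \sum_{i=1}^t \frac{p^m z}{i} \binom{p^m z - 1}{i - 1} \binom{x}{t - i}.
\]
This has $\ord_p \ge m - t/(p-1)$, since $\ord_p i \le \ord_p t! \le t/(p-1)$. On the other hand, $\ord_p \beta_\bt \ge t_I/(p-1)$. Changing one coordinate at a time in Theorem \ref{T: Mahler}, we get $A_{v,u}(\be) \equiv A_{v,u}(\be') \pmod{p^m}$. Thus $C_\bj(\be, T) \equiv C_\bj(\be', T)$ for all $\bj$.

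Last, each $d_J$ either takes the same value at $\be$ and $\be'$, or is at least $m$ at both. So the numbers $q^{d_J}$ agree modulo $p^m$ as well.
\end{proof}

\section{Meromorphy of the limits}

\begin{proof}[Proof of Theorem \ref{T: family}]
By Corollary \ref{C: congruence} and the density of $\N^\cP$, the maps $\be \mapsto \cL^\pm(\be, T)$ extend uniquely to maps $\cW \to 1 + T\cO[[T]]$ that satisfy (2). Property (1) is Theorem \ref{T: untwist}. The estimate of Proposition \ref{P: uniform} passes to the limit. Since it holds for every $r$, the series $\cL^\pm(\kappa, T)$ are entire.

For (3), suppose that $\cL^\pm(\kappa, T)$ has exactly $i$ reciprocal zeros of slope at most $s$. Then the coefficient of $T^i$ has $\ord_q \le is$. Take $r := \lfloor 2Ds \rfloor$, so that $s < (r+1)/(2D)$. Proposition \ref{P: uniform} gives $i - h(r) \le i/2$. Hence $i \le 2h(\lfloor 2Ds \rfloor)$, which is at most $N(s)$ for a suitable $c_n$.

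For (4), we apply Section \ref{S: interpolation} with $e_I = \kappa_I$ for $I \notin \cV$. Let $x \in \Z_p$ and $t \ge 0$. Among $x, x-1, \dots, x-t+1$, at least $\lfloor t/p^\nu \rfloor$ are divisible by $p^\nu$. Hence the coefficients of the polynomial $\binom{x + p^{n+1}z}{t}$ in $z$ have
\[
\ord_p \ge \sum_{\nu = 1}^{n+1} \lfloor t/p^\nu \rfloor - \ord_p t! \ge - \frac{t}{p^{n+1}(p-1)}.
\]
Substitute $e_I = \kappa_I + p^{n+1} z_I$ in the series of Theorem \ref{T: Mahler}. Since $2|\cV| \le p^{n+1}$, the coefficients of the term indexed by $\bt$ have
\[
\ord_\gamma \ge \ord_\gamma \beta_\bt - p^{-n-1} \sum_{I \in \cV} t_I \ge \tfrac{1}{2} \ord_\gamma \beta_\bt.
\]
So the series converges in the Tate algebra $\cO\langle z \rangle$ to an element $A_{v,u}(z)$, and for the Gauss norm
\begin{equation}\label{E: Gauss}
\ord_\gamma A_{v,u}(z) \ge (q|v| - |u|)/(2D').
\end{equation}

For each $\bj$ we may choose the sets $\cR_r$ to increase with $r$. The value of $A_{v,u}(z)$ at $z \in \Z_p^\cV$ is the limit of $A_{v,u}(\be)$ as $\be \to \kappa + p^{n+1}z$. Hence $A_{v,u}(z)$ does not depend on $r$, and we obtain a matrix over $\cO\langle z \rangle$ indexed by $\bigcup_r \cR_r$. In the same limit, $q^{d_J}$ tends to $0$ if $J$ meets a member of $\cV$, and is constant otherwise. Form the block diagonal matrix from these matrices, multiplied by the limits of the $q^{d_J}$ and repeated as in Definition \ref{D: L}.

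By \eqref{E: Gauss}, a principal minor with rows $v_1, \dots, v_i$ has $\ord_\gamma \ge \frac{q-1}{2D'}(|v_1| + \dots + |v_i|)$. At most $h(r)$ rows have $|v| \le r$. So the Fredholm determinant of this matrix is defined, and is entire in $T$ over $\cO\langle z \rangle$. By \eqref{E: truncate}, its value at $z \in \Z_p^\cV$ is $\cL^\pm(\kappa + p^{n+1}z, T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
The series $\cL^-(\kappa, T)$ is a unit of $\cO[[T]]$, so the congruence follows from (1) and (2). If $\be(\bd) \to \kappa$, then $L(\bd, f, T)$ tends to the meromorphic function $\cL^+(\kappa, T)/\cL^-(\kappa, T)$. Since $\cW$ is compact, every sequence of tuples $\bd$ has a subsequence along which $\be(\bd)$ converges. Thus every limit has this form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: GM}]
The first claim follows from (1) and (3). For the second, let $\sum a_i T^i$ be either of $\cL^+(\be(\bd), T)$ and $\cL^+(\be(\bd'), T)$, and let $0 \le s' \le s$. The minimum of $\ord_q a_i - is'$ is at most $0$, and by (3) it is attained only at indices $i \le N(s)$. At such an index $\ord_p a_i \le asN(s) < m$, so by (2) the $i$-th coefficients of the two series have the same valuation. Hence the two minima are equal and are attained at the same indices. The number of reciprocal zeros of slope $s'$ is the difference between the largest and the smallest of these indices. The same argument applies to $\cL^-$.
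\end{proof}

\begin{remark}
The proofs apply to the sums of conductor $p^c$ studied in \cite{Hae2}. One takes $\gamma$ to be the uniformizer of $\Z_p[\zeta_{p^c}]$ with $E(\gamma) = \zeta_{p^c}$, and normalizes $\ord_\gamma \gamma = 1$. All estimates for $\ord_\gamma$ are unchanged. In the proof of Corollary \ref{C: congruence} one uses $\ord_p i \le c - 1 + t \ord_p \gamma$ for $1 \le i \le t$. Theorems \ref{T: main} and \ref{T: family} then hold over $\Z_q[\zeta_{p^c}]$, with $Dp^{c-1}$ in place of $D$, the modulus $p^{m+c-1}$ in the definition of $\sim_m$, and $p^{n+c}$ in place of $p^{n+1}$ in (4).
\end{remark}

\section{Partial zeta functions}

In this section we prove Theorem \ref{T: zeta}. The coefficients of $Z(\bd, X, T)$ converge $\ell$-adically if and only if every $N_k(X, \bd)$ does. For $e, e', m \in \N$, write $e \approx_m e'$ if $e = e'$, or if $e, e' \ge m$ and $e \equiv e' \bmod m$. The implication (i)$\Rightarrow$(ii) is contained in the following.

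\begin{proposition}\label{P: laminar}
Let $\cT$ be laminar. For every $X$ and every $m \in \N$ there is $m' \in \N$ with the following property. If $\bd$ and $\bd'$ have type $\cT$ and $e_I(\bd) \approx_{m'} e_I(\bd')$ for all $I$, then $N_k(X, \bd) \equiv N_k(X, \bd') \pmod m$ for all $k$.
\end{proposition}

\begin{proof}
Order $\cT$ by inclusion and adjoin a new largest element $o$. The result is a tree with root $o$. We prove the analogous statement for any finite rooted tree, with weights $e_t \in \N$ at the nodes such that $e_o = 1$ and incomparable nodes have coprime weights. Let $K_t$ be the extension of $\F_{q^k}$ of degree $\prod_{t' \ge t} e_{t'}$. For a closed subscheme $X \subseteq \prod_t \A^{r_t}$, we count the points with $x_t \in \A^{r_t}(K_t)$ for all $t$. This includes the proposition, by Lemma \ref{L: gcd} and because the members of $\cT$ containing a given $i$ form a chain.

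We use induction on the number of nodes. There is nothing to prove if $o$ is the only node. Otherwise let $t$ be a leaf, with parent $s$, and let $K'$ be the compositum of the fields at the nodes other than $t$. The degree $[K' : K_s]$ divides the product of the weights of the nodes incomparable with $t$, so it is prime to $e_t$. Hence $K'$ and $K_t$ are linearly disjoint over $K_s$.

Let $X$ be defined by finitely many polynomials $P_i(x_t, x')$, where $x'$ denotes the remaining variables. Let $V$ be the space of polynomials in $x_t$ of degree at most $\max \deg P_i$. For a $K_s$-rational subspace $W$ of $V$, let $Y_W \subseteq \A^{r_t}$ be its zero locus. Let $\phi_e(W)$ be the number of points of $Y_W$ over the extension of $K_s$ of degree $e$. Given $x'$, expand the $P_i(\,\cdot\,, x')$ in a basis of $K'/K_s$, and let $W(x')$ be the span of the components. It is the smallest $K_s$-rational subspace that contains all the $P_i(\,\cdot\,, x')$ after extension of scalars. By linear disjointness, the number we are counting is
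\[
\sum_{x'} \phi_{e_t}\big(W(x')\big).
\]

By Dwork \cite{Dwork60} and Bombieri \cite{Bom}, the zeta function of $Y_W$ is a quotient of polynomials in $1 + T\Z[T]$ whose total degree is bounded in terms of $V$ alone. So $e \mapsto \phi_e(W)$ satisfies a monic linear recurrence over $\Z$ of bounded order. Modulo $m$ it is therefore eventually periodic, with bounded period and preperiod. Thus there is $m_1$, independent of $W$ and $K_s$, such that $\phi_e(W) \bmod m$ depends only on the class of $e$ under $\approx_{m_1}$. We may consequently replace $e_t$ by the least member $e$ of its class, and $e < 2m_1$.

It now suffices to show, for each fixed $e$, that $\sum_{x'} \phi_e(W(x'))$ is an integer combination of counts for the tree with $t$ removed, where the coefficients and the schemes depend neither on $k$ nor on the weights. For any $W_0$ we have
\[
\phi_e(W_0) = \sum_{l \ge 1} \ \sum_{W_0 \subseteq W_1 \subsetneq \dots \subsetneq W_l} (-1)^{l-1} \phi_e(W_l),
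\]
where the inner sum is over flags of $K_s$-rational subspaces. Indeed, the flags with $W_1 = W_0$ and $l \ge 2$ cancel those with $W_1 \ne W_0$. By Newton's identities, $\phi_e(W_l)$ is a universal integer polynomial in the numbers $\#(\Sym^j Y_{W_l})(K_s)$ with $j \le e$.

Our sum is therefore a fixed integer combination of the numbers of triples $(x', W_\bullet, \xi)$ of the following kind. The flag $W_\bullet$ has given dimensions, $\xi$ is a point of a given product of symmetric powers of $Y_{W_l}$, both are $K_s$-rational, and all $P_i(\,\cdot\,, x')$ lie in $W_1$. The pairs $(W_\bullet, \xi)$ are the $K_s$-points of a fixed scheme of finite type over $\F_q$, and the last condition is closed. Cut this scheme into locally closed affine pieces, embed each piece in an affine space, and add the new coordinates to the node $s$. This gives counts of the required form.
\end{proof}

For the converse we construct surfaces with three blocks of coordinates. For coprime $b$ and $c$, write $N(X; b, c) := N_1(X, (b, c, bc))$. In the constructions below, $u$ belongs to the first block, $v$ and $w$ to the second, and $z$ to the third. A condition $P(v) \ne 0$ is imposed by adding the coordinate $1/P(v)$ to the second block.

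\begin{lemma}\label{L: example}
Suppose that $\ell = p$ or $\ell \mid q - 1$. There are finitely many schemes $X_\lambda$, a power $\ell^m$, an integer $b_0 \in \{-1, 2\}$, and infinitely many odd primes $c$ with the following property. If $b, b' \in \N$ are prime to $\ell$, with $b \equiv 1$ and $b' \equiv b_0 \pmod c$, then
\[
N(X_\lambda; b, c) \not\equiv N(X_\lambda; b', c) \pmod{\ell^m} \quad \text{for some } \lambda.
\]
\end{lemma}

\begin{proof}
Throughout, $b$ and $c$ are coprime and prime to $\ell$. Note that an element $v \in \F_{q^c} \setminus \F_q$ does not lie in $\F_{q^b}$.

\medskip\noindent\emph{The case $\ell = p$.} For $\lambda \in \F_q$, let $X_\lambda$ be defined by
\[
v^q - v \ne 0, \qquad (u - v)(z^q - z + \lambda) = v^{q-1}(v^q - v).
\]
Put $\Phi(u, v) := v^{q-1}(v^q - v)/(u - v)$. Then $N(X_\lambda; b, c) = q \, n_\lambda$, where $n_\lambda$ is the number of pairs $(u, v) \in \F_{q^b} \times (\F_{q^c} \setminus \F_q)$ with $\Tr_{\F_{q^{bc}}/\F_q} \Phi(u, v) = bc\lambda$. The sum of $\Phi$ over all pairs lies in $\F_q$, so its trace is $bc$ times itself. Also $\sum_u 1/(u - v) = 1/(v^{q^b} - v)$. Hence, in $\F_q$,
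\[
\sum_\lambda \lambda \, n_\lambda = \sum_{u, v} \Phi(u, v) = \sum_{v \in \F_{q^c} \setminus \F_q} \frac{v^{q-1}(v^q - v)}{v^{q^b} - v}.
\]
Let $c \ge 3$. If $b \equiv 1 \bmod c$, the right side is $0 - \sum_{v \in \F_q} v^{q-1} = 1$. If $b \equiv -1 \bmod c$, the substitution $v \mapsto v^q$ turns it into
\[
- \sum_{v \in \F_{q^c}} v^{q(q-1)} (v^q - v)^{q-1}.
\]
This is $0$, since the summand is a polynomial of degree $2q(q-1) < q^c - 1$. So the lemma holds with $\ell^m = pq$, with $b_0 = -1$, and with all odd primes $c \ne p$.

\medskip\noindent\emph{The case $\ell \mid q - 1$.} Fix a surjective homomorphism $\log: \F_q^* \to \Z/\ell\Z$, and let $\log_c$ be its composite with the norm from $\F_{q^c}$. The kernel of $\log_c$ is the group of $\ell$-th powers. The polynomial $H(v) := (v^{q^2} - v)/(v^q - v)$ is squarefree and nonconstant. By Weil's bound for multiplicative character sums, there are a prime $c_0 > \ell$ and an element $v_0 \in \F_{q^{c_0}} \setminus \F_q$ with $\log_{c_0} H(v_0) \ne 0$.

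Every invertible residue class in $\F_q[v]$ contains monic irreducible polynomials of all large degrees \cite[Theorem 4.8]{Rosen}. So there is a monic irreducible $P$, of degree greater than $c_0$ and prime to $c_0$, such that for $v \in \F_{q^{c_0}} \setminus \F_q$,
\[
\log_{c_0} P(v) = 0 \iff v \text{ is conjugate to } v_0.
\]
Let $U \subset \A^1$ be defined by $(v^{q^2} - v)P(v) \ne 0$, and set $U_c := \{ v \in U(\F_{q^c}) : \log_c P(v) = 0 \}$. Let $\lambda$ run over representatives of $\F_q^*$ modulo $\ell$-th powers, and let $X_\lambda$ be defined by
\[
v \in U, \qquad w^\ell = P(v), \qquad \lambda z^\ell = v - u.
\]
Then $N(X_\lambda; b, c) = \ell^2 n_\lambda$, where $n_\lambda$ is the number of pairs $(u, v) \in \F_{q^b} \times U_c$ with $\log_{bc}(v - u) = bc \log \lambda$. We have $\prod_u (v - u) = v^{q^b} - v$, and $\log_{bc} = b \log_c$ on $\F_{q^c}^*$. Hence, in $\Z/\ell\Z$,
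\[
c \sum_\lambda n_\lambda \log \lambda = \sum_{v \in U_c} \log_c (v^{q^b} - v).
\]
The values of the right side for $b \equiv 2$ and $b \equiv 1 \bmod c$ differ by
\[
\Delta(c) := \sum_{v \in U_c} \log_c H(v).
\]
By construction, $\Delta(c_0) = c_0 \log_{c_0} H(v_0) \ne 0$. We claim that $\Delta$ is periodic, with a period prime to $c_0$. Dirichlet's theorem then gives infinitely many primes $c$ with $\Delta(c) \ne 0$, and the lemma holds with $\ell^m = \ell^3$ and $b_0 = 2$.

To prove the claim, let $\zeta \in \overline{\Q}_\ell$ have order $\ell$. By orthogonality of characters, $\Delta(c)$ is determined by the residues modulo $\ell^3$ of the sums
\[
\sum_{v \in U(\F_{q^c})} \zeta^{\, i \log_c P(v) + i' \log_c H(v)} \qquad (0 \le i, i' < \ell).
\]
For $(i, i') = (0, 0)$ the associated $L$-function is
\[
Z(U, T) = \frac{\prod_{x} (1 - T^{\deg x})}{1 - qT},
\]
where $x$ runs over the closed points of $\A^1 \setminus U$. Their degrees divide $2\deg P$. For the other pairs, Weil's theorem shows that the $L$-function is a polynomial whose reciprocal roots are algebraic integers dividing $q$, hence $\ell$-adic units. By the Euler product, this polynomial is congruent to $Z(U, T)$ modulo $1 - \zeta$. Recall also that $q \equiv 1 \bmod \ell$. So every reciprocal zero or pole $\pi$ of these $L$-functions satisfies $|\pi^{2 \deg P} - 1|_\ell < 1$. For $\nu$ large we then have $\pi^{2\ell^\nu \deg P} \equiv 1 \pmod{\ell^3}$. Thus $\Delta$ has the period $2\ell^\nu \deg P$, which is prime to $c_0$.
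\end{proof}

\begin{proof}[Proof of Theorem \ref{T: zeta}]
By Proposition \ref{P: laminar}, it remains to show that (ii) fails when $\cT$ is not laminar. Choose $I, J \in \cT$ and indices $i_1 \in I \setminus J$, $i_2 \in J \setminus I$ and $i_3 \in I \cap J$. For coprime $b$ and $c$, let $d_i$ be $b$, $c$, $bc$ or $1$ according as $i$ lies in $I \setminus J$, $J \setminus I$, $I \cap J$ or neither set. This tuple has $e_I = b$, $e_J = c$, and all other relative greatest common divisors equal to $1$. Place the three blocks of $X_\lambda$ at $i_1, i_2, i_3$, and set all other coordinates equal to zero.

Suppose first that $\ell = p$ or $\ell \mid q - 1$. Among the primes of Lemma \ref{L: example}, choose a sequence $c_\nu > \nu$ that converges in $\widehat{\Z}$. For $\nu \ge \ell$, choose $b_\nu, b_\nu' > \nu$ that are congruent to $1$ modulo $\nu!$ and satisfy $b_\nu \equiv 1$ and $b_\nu' \equiv b_0 \pmod{c_\nu}$. The sequence that alternates between $(b_\nu, c_\nu)$ and $(b_\nu', c_\nu)$ is profinitely convergent. For some $\lambda$, the numbers $N(X_\lambda; b_\nu, c_\nu)$ and $N(X_\lambda; b_\nu', c_\nu)$ are incongruent modulo $\ell^m$ for infinitely many $\nu$. So the coefficient of $T$ in $Z(\bd, X_\lambda, T)$ does not converge.

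For any other $\ell$, choose $k$ with $\ell \mid q^k - 1$, and let $X$ be the example just constructed over $\F_{q^k}$. View $X$ as an $\F_q$-scheme $X'$ by adding a generator of $\F_{q^k}$ as a coordinate in one block. Then $N_k(X', \bd) = k \, N_1(X, \bd)$, which does not converge.
\end{proof}

\end{document}
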